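\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\def\qed{\ifvmode\mbox{ }\else\unskip\fi\hskip 1em plus 10fill$\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ex}{{\rm ex}}

\title{Dense hypergraphs without triangulated spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,S^d)$ be the largest number of edges in a $(d+1)$-uniform hypergraph on $n$ vertices which contains no triangulation of the $d$-sphere. Brown, Erd\H{o}s and S\'os proved that $\ex(n,S^2)$ has order $n^{5/2}$. Newman and Pavelka showed that the exponent of $\ex(n,S^d)$ is exponentially close to $d+1$, provided that a question of Gromov on the number of triangulated spheres has a positive answer. We reach this conclusion without any hypothesis, by proving that $\ex(n,S^d)=\Omega(n^{d+1-\delta})$ with $\delta=2^{-(1/2-o(1))d}$. Up to a factor of two in the exponent of $\delta$, this matches the known upper bound. The construction can be made to avoid all closed $d$-manifolds at once. We also construct $4$-uniform hypergraphs with $\Omega(n^{4-5/14})$ edges and no closed $3$-manifold.
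\end{abstract}

\section{Introduction}

A $(d+1)$-uniform hypergraph, or {\it $(d+1)$-graph}, can be viewed as a $d$-dimensional simplicial complex whose facets are its edges. For a $d$-dimensional complex $S$, the {\it Tur\'an number} $\ex(n,S)$ is the maximum number of edges in a $(d+1)$-graph on $n$ vertices which has no subcomplex homeomorphic to $S$. For the circle this is the number of edges in a tree. In 1973, Brown, Erd\H{o}s and S\'os \cite{BES} proved that $\ex(n,S^2)=\Theta(n^{5/2})$. The same order of magnitude is now known for every closed surface, by work of Kupavskii, Polyanskii, Tomon and Zakharov \cite{KPTZ} and of Sankar \cite{Sa}.

Much less is known in higher dimensions. To measure how far the exponent is from the trivial one, write
$$\delta_d=d+1-\limsup_{n\to\infty}\frac{\log \ex(n,S^d)}{\log n}.$$
The complete $(d+1)$-partite hypergraph with parts of size two is a sphere, so a theorem of Erd\H{o}s \cite{Er} gives $\delta_d\geq 2^{-d}$. Newman and Pavelka \cite{NP} improved this to $\delta_d\geq 2^{-(d-1)}$.

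The difficulty in bounding $\delta_d$ from above is that triangulations of all sizes have to be avoided. Brown, Erd\H{o}s and S\'os use a random hypergraph together with Tutte's theorem \cite{Tu} that the number of triangulated $2$-spheres with $N$ facets is only exponential in $N$. Whether this remains true in dimension three and higher is a well-known open question of Gromov \cite{Gr}. Newman and Pavelka proved that a positive answer would imply
\begin{equation}\label{conditional}
\delta_d\leq \frac{d+1}{2^{d+1}-2},
\end{equation}
and conjectured that this value is the truth. They also obtained the corresponding bound unconditionally when only the so-called $2$-LC spheres, which include all shellable ones, are forbidden. When all spheres are forbidden, the best unconditional bound that we are aware of is $\delta_d\leq 1/2$, which is inherited from dimension two by passing to links. This leaves open even whether $\delta_d$ tends to zero. Our first theorem shows that it does so exponentially fast.

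\begin{theorem}\label{main}
Let $d\geq 4$ and $k=\lfloor d/2\rfloor+1$. Then
$$\ex(n,S^d)=\Omega\left(n^{d+1-\frac{k}{2^k-2}}\right).$$
If $d\geq 5$ and $k=\lceil d/2\rceil$, then there is a $(d+1)$-graph on $n$ vertices with $\Omega\big(n^{d+1-k/(2^k-2)}\big)$ edges which contains no triangulation of any closed $d$-manifold.
\end{theorem}

\noindent Combined with the upper bound on $\ex(n,S^d)$, this gives
$$2^{-(d-1)}\leq \delta_d\leq (d+2)\,2^{-(d+1)/2},$$
so $\log(1/\delta_d)$ is determined up to a factor of $2+o(1)$. We do not prove (\ref{conditional}) itself. What we show is that the bound which Gromov's question would give in dimension $d$ holds unconditionally in dimension $2d$.

The proof of Theorem \ref{main} counts no large triangulations. Instead, we observe that every sphere in a partite hypergraph, however large, contains a small subcomplex with exponentially many facets per vertex. It is therefore enough to avoid finitely many patterns.

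This argument gives little in low dimensions, and nothing for $S^3$. There we do count, and the count need not be exponential to be useful.

\begin{theorem}\label{three}
For every $d\geq 3$ there is a $(d+1)$-graph on $n$ vertices with $\Omega(n^{d+1-5/14})$ edges which contains no triangulation of any closed $d$-manifold.
\end{theorem}

\noindent In particular, $1/4\leq\delta_3\leq 5/14$, while the conjectured value is $2/7$. Theorem \ref{three} is the stronger of our two bounds on $\delta_d$ for $d\leq 5$, and Theorem \ref{main} is the stronger one for $d\geq 6$.

Both results also bear on Linial's problem about homeomorphs of arbitrary complexes. Let $\lambda_d$ be the supremum of all $\lambda$ such that $\ex(n,S)=O(n^{d+1-\lambda})$ for every $d$-dimensional complex $S$. Keevash, Long, Narayanan and Scott \cite{KLNS} proved that $\lambda_2\geq 1/5$, and Long, Narayanan and Yap \cite{LNY} proved that $\lambda_d\geq d^{-2d^2}$. Since $\lambda_d\leq\delta_d$, we see that $\lambda_3\leq 5/14$ and that $\lambda_d$ decays at least exponentially in $d$.

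In the next section we recall some facts about face numbers and prove Theorem \ref{main}. Section \ref{section3} contains the count of $3$-manifolds and the proof of Theorem \ref{three}. We end with some remarks on the gap which remains. Implied constants may depend on $d$, and $n$ is assumed to be large.

All complexes are finite and simplicial. A complex has {\it rank} $r$ if all its facets have $r$ vertices. It is {\it balanced} if its vertices can be colored with $r$ colors so that each facet receives every color. Thus the edges of an $r$-partite $r$-graph form only balanced complexes. The {\it link} of a face $\tau$ consists of the faces which are disjoint from $\tau$ and whose union with $\tau$ is a face. A complex of rank $r$ is a {\it homology sphere} if the link of every face $\tau$, including the empty face, has the integral homology of a sphere of dimension $r-|\tau|-1$. Links in a homology sphere are again homology spheres. Every triangulation of a sphere is a homology sphere, and so is the link of every nonempty face in a triangulation of a closed manifold (see \cite[\S 63]{Mu}). We never assume that triangulations are piecewise linear.

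\section{Proof of Theorem \ref{main}}

Let $\Delta$ be a complex of rank $r$, and let $f_j$ denote the number of its faces with exactly $j$ vertices. The {\it $h$-numbers} $h_0,\ldots,h_r$ of $\Delta$ are defined by the equations
\begin{equation}\label{hdef}
f_j=\sum_{i=0}^{j}{r-i \choose j-i}h_i,\qquad 0\leq j\leq r.
\end{equation}
If $\Delta$ is a homology sphere, then $h_i\geq 0$ by the theorems of Reisner and Stanley, and $h_i=h_{r-i}$ by the Dehn--Sommerville relations. Both facts can be found in \cite[Chapter II]{St}.

Our first lemma says that every homology sphere has a small link of half its rank. It is a crude form of an inequality of Nikulin \cite{Ni}, who used these two properties of the $h$-numbers to bound the average complexity of the faces of a simple polytope.

\begin{lemma}\label{smalllink}
Every homology sphere of rank $r\geq 1$ has a face with $\lfloor r/2\rfloor$ vertices which lies in at most $2^r$ facets.
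\end{lemma}
\begin{proof}
Let $j=\lfloor r/2\rfloor$. By (\ref{hdef}), the number of facets is $f_r=h_0+\cdots+h_r$. If $i>j$, then $r-i\leq j$. As the $h$-numbers are nonnegative and symmetric, it follows that
$$f_j\geq h_0+\cdots+h_j\geq f_r/2.$$
Each facet contains ${r\choose j}$ faces with $j$ vertices. Hence the average number of facets containing such a face is ${r\choose j}f_r/f_j\leq 2{r\choose j}\leq 2^r$.
\end{proof}

We also need to know that such a link has many facets per vertex. For this we quote the balanced lower bound theorem. It is due to Goff, Klee and Novik \cite{GKN} for homology spheres, and to Klee and Novik \cite{KN} for all normal pseudomanifolds, a class which includes connected closed manifolds. It plays the same role in \cite{NP}.

\begin{lemma}[\cite{GKN,KN}]\label{lbt}
Let $L$ be a balanced complex of rank $k\geq 3$ with $v$ vertices and $N$ facets. If $L$ is a homology sphere or a triangulation of a connected closed manifold, then
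$$v-k\leq \frac{k}{2^k-2}\,(N-2).$$
\end{lemma}

\noindent For homology spheres, the weaker inequality with $k/2^{k-1}$ in place of $k/(2^k-2)$ is elementary, and it already gives the exponential decay of $\delta_d$. Indeed, a balanced homology sphere has two vertices of the same color, and no facet contains both. By induction on the rank, each vertex of $L$ therefore lies in at least $2^{k-1}$ facets, so $v\leq kN/2^{k-1}$.

The next lemma removes all small links by the usual deletion method. For $3\leq k\leq r$, a {\it $k$-pattern} is an $r$-graph whose edges are the sets $\tau\cup\sigma$, where $\tau$ is a fixed set of $r-k$ vertices and $\sigma$ ranges over the facets of a complex $L$. Here $L$ is required to be a balanced homology sphere of rank $k$ with at most $2^r$ facets and with no vertex in $\tau$.

\begin{lemma}\label{deletion}
Let $3\leq k\leq r$ and $\lambda=k/(2^k-2)$. For all sufficiently large $m$, there is an $r$-partite $r$-graph with $m$ vertices in each part and at least $m^{r-\lambda}/2$ edges which contains no $k$-pattern.
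\end{lemma}
\begin{proof}
Keep each edge of the complete $r$-partite $r$-graph with parts of size $m$ independently with probability $p=m^{-\lambda}$. The expected number of edges is $m^{r-\lambda}$.

Consider a $k$-pattern in which $L$ has $v$ vertices and $N$ facets. The pattern has $r-k+v$ vertices and $N$ edges. By Lemma \ref{lbt}, the expected number of its copies is at most
$$(rm)^{r-k+v}p^N=O\left(m^{r+\lambda(N-2)-\lambda N}\right)=O\left(m^{r-2\lambda}\right).$$
Since $N\leq 2^r$, the number of $k$-patterns up to isomorphism is bounded in terms of $r$. So for some outcome, the number of edges exceeds the total number of copies of $k$-patterns by at least $m^{r-\lambda}-O(m^{r-2\lambda})\geq m^{r-\lambda}/2$. Deleting an edge from each copy gives the required hypergraph.
\end{proof}

It remains to find a pattern in every triangulation.

\vspace{0.2cm}
\noindent {\bf Proof of Theorem \ref{main}:} Let $r=d+1$ and $m=\lfloor n/r\rfloor$. In each of the two cases we have $k\geq 3$. Let $G$ be the hypergraph given by Lemma \ref{deletion}, with isolated vertices added so that it has $n$ vertices.

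First let $k=\lfloor d/2\rfloor+1=\lceil r/2\rceil$, and suppose that $G$ contains a triangulation $\Delta$ of $S^d$. By Lemma \ref{smalllink}, $\Delta$ has a face $\tau$ with $r-k$ vertices which lies in at most $2^r$ facets. The link of $\tau$ is a homology sphere of rank $k$, and it is balanced because $G$ is $r$-partite. So the facets of $\Delta$ which contain $\tau$ form a $k$-pattern in $G$, a contradiction.

Now let $k=\lceil d/2\rceil$, and suppose that $G$ contains a triangulation $\Delta$ of a closed $d$-manifold. The link of any vertex $w$ of $\Delta$ is a homology sphere of rank $d$. By Lemma \ref{smalllink}, this link has a face $\tau'$ with $\lfloor d/2\rfloor$ vertices which lies in at most $2^d$ of its facets. The face $\tau=\tau'\cup\{w\}$ has $r-k$ vertices, and the facets of $\Delta$ which contain it again form a $k$-pattern in $G$.
\qed

\vspace{0.2cm}
The size of the face in Lemma \ref{smalllink} cannot be reduced. Let $r$ be even, and take the join of $r/2$ cycles of even length $\ell$. This is a balanced sphere of rank $r$. A face with fewer than $r/2$ vertices misses one of the cycles, and so lies in at least $\ell$ facets, where $\ell$ can be arbitrarily large.

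\section{Proof of Theorem \ref{three}}\label{section3}

Chapuy and Perarnau \cite{CP} proved that the number of colored triangulations of $3$-manifolds with $N$ tetrahedra, in the broader sense in which two tetrahedra may share several faces, is $2^{O(N)}N^{N/6}$. Their upper bound rests on the planarity of vertex links. We follow this idea, but we need a count of labeled triangulations which keeps track of the number of vertices. The point is that a manifold with many vertices has many labelings, but correspondingly few ways to glue its links together.

\begin{lemma}\label{count}
There is a constant $C$ such that, for all $m$ and $N$, the complete $4$-partite $4$-graph with parts of size $m$ contains at most
$$C^N m^{5N/14+16/7}$$
triangulations of connected closed $3$-manifolds with $N$ facets.
\end{lemma}
\begin{proof}
Let $V_1,\ldots,V_4$ be the parts, and give the vertices of $V_i$ color $i$. Consider such a triangulation $M$. Let $U_i$ be its set of vertices of color $i$, let $v_i=|U_i|$ and $v=v_1+\cdots+v_4$, and let $e_{ij}$ be the number of its one-dimensional faces between $U_i$ and $U_j$. The link of each vertex of $M$ is a $2$-sphere, and each triangle of $M$ lies in exactly two facets. For a facet $\sigma$, let $\sigma^i$ be the other facet which contains the three vertices of $\sigma$ outside $V_i$.

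Since $M$ has $2N$ triangles and Euler characteristic zero, $\sum_{i<j}e_{ij}=N+v$. Therefore
$$\sum_{i<j}(e_{ij}-v_i-v_j)=N-2v.$$
Each term is nonnegative, as every vertex has at least two neighbors of each of the other colors. At the cost of a factor of $6$ in the count, we may assume that the smallest term belongs to the pair $\{3,4\}$. Writing $e=e_{34}$ and $t=e-v_3-v_4$, we then have
\begin{equation}\label{tbound}
0\leq t\leq \frac{N-2v}{6}.
\end{equation}
The numbers $v_1,\ldots,v_4,e$ lie between $1$ and $N$, so there are at most $N^5$ choices for them. We fix these numbers and describe $M$ in four steps.

First, we choose the sets $U_3$ and $U_4$. This can be done in at most $m^{v_3+v_4}/(v_3!\,v_4!)$ ways.

Second, we choose the link of each vertex of $U_3\cup U_4$ up to color-preserving isomorphism. By Tutte's theorem \cite{Tu}, there is a constant $C_0$ such that there are at most $C_0^s$ isomorphism types of properly $3$-colored triangulated $2$-spheres with $s$ triangles. Fix a representative of each type. Let $X$ be the disjoint union of the representatives of the links of the vertices in $U_4$, with components indexed by $U_4$. Define $Y$ in the same way for $U_3$. Each of $X$ and $Y$ has $N$ triangles, and these can be divided among the components in at most $2^N$ ways. So there are at most $(2C_0)^{2N}$ choices for $X$ and $Y$.

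Third, we match $X$ with $Y$. Identify each link with its representative. Then the facets of $M$ correspond bijectively both to the triangles of $X$ and to the triangles of $Y$, and we obtain a bijection $\phi$ from the former triangles to the latter. We claim that there are at most $e!\,2^N$ possibilities for $\phi$.

To see this, note that a face $uw$ of $M$ with $u\in U_3$ and $w\in U_4$ gives a vertex $x$ of color $3$ in $X$ and a vertex $y$ of color $4$ in $Y$. This is a bijection between two sets of size $e$, so it can be chosen in at most $e!$ ways. The map $\phi$ sends the triangles containing $x$ onto the triangles containing $y$. In doing so it induces a color-preserving isomorphism between the links of $x$ and $y$, since both are copies of the link of $uw$ in $M$. This link is a cycle colored alternately $1$ and $2$. If it has length $\ell$, then the isomorphism is determined by the image of a single segment of the cycle, so there are at most $\ell\leq 2^{\ell}$ choices for it. Every triangle of $X$ has exactly one vertex of color $3$, so the lengths of these cycles sum to $N$. This proves the claim.

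Regard the triangles of $X$ as labels for the facets of $M$. The data chosen so far give the vertices of colors $3$ and $4$ in each facet. They also determine all four operations $\sigma\mapsto\sigma^i$. Indeed, for $i\leq 3$ the operation can be read from $X$, and for $i=4$ it can be read from $Y$ by means of $\phi$. Since vertex links are $2$-spheres, two facets have the same vertex of color $1$ if and only if one can be reached from the other by operations with $i\neq 1$. The same holds for color $2$. So we know which facets share each vertex of $U_1\cup U_2$. The fourth step is to name these vertices, which can be done in at most $m^{v_1+v_2}$ ways. This determines $M$.

As $e=v_3+v_4+t$, we have $e!\leq 3^e\,v_3!\,v_4!\,t!\leq 3^N v_3!\,v_4!\,t^t$, where $0^0=1$. Multiplying the bounds from the four steps, we find that the number of triangulations with the given parameters is at most
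$$(24C_0^2)^N\,m^v\,t^t.$$
It remains to estimate $m^vt^t$, and we distinguish two cases.

If $N\geq 168m$, then $v\leq 4m\leq N/42$. We also have $t\leq e\leq m^2$, and $t\leq N/6$ by (\ref{tbound}). Hence
$$m^vt^t\leq m^{N/42+N/3}=m^{5N/14}.$$

If $N<168m$, then $t<28m$ by (\ref{tbound}), so $m^vt^t\leq 28^Nm^{v+t}$. Lemma \ref{lbt} with $k=4$ gives $v\leq (2N+24)/7$. Using (\ref{tbound}) once more, we get
$$v+t\leq \frac N6+\frac{2v}{3}\leq \frac N6+\frac{4N}{21}+\frac{16}{7}=\frac{5N}{14}+\frac{16}{7}.$$

In both cases $m^vt^t\leq 28^Nm^{5N/14+16/7}$. Summing over the at most $6N^5$ choices of parameters completes the proof.
\end{proof}

With this count in hand, a random hypergraph contains so few manifolds that we can destroy all of them.

\vspace{0.2cm}
\noindent {\bf Proof of Theorem \ref{three}:} Let $m=\lfloor n/(d+1)\rfloor$, and let $C\geq 1$ be the constant from Lemma \ref{count}. Keep each edge of the complete $4$-partite $4$-graph with parts of size $m$ independently with probability $p=m^{-5/14}/(2C)$. The expected number of edges is $m^{4-5/14}/(2C)$. The expected number of triangulations of connected closed $3$-manifolds is at most
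$$\sum_{N\geq 1}C^Nm^{5N/14+16/7}p^N=m^{16/7}\sum_{N\geq 1}2^{-N}=m^{16/7}.$$
Since $16/7<4-5/14$, we can choose an outcome and delete an edge from each triangulation so as to obtain a $4$-graph $G_0$ with $\Omega(m^{4-5/14})$ edges and no closed $3$-manifold. This proves the theorem for $d=3$.

For $d>3$, add $d-3$ new parts of size $m$. Let $G$ consist of all sets formed by an edge of $G_0$ together with one vertex from each new part. Then $G$ has at most $n$ vertices and $\Omega(n^{d+1-5/14})$ edges. Suppose that $G$ contains a triangulation of a closed $d$-manifold. Take any facet of it, and let $\tau$ be the set of its vertices in the new parts. The link of $\tau$ is a homology sphere of rank $4$ whose facets are edges of $G_0$. Its vertex links are connected closed surfaces of Euler characteristic two, that is, $2$-spheres. So the link of $\tau$ is a closed $3$-manifold in $G_0$, a contradiction.
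\qed

\section{Concluding Remarks}

Theorem \ref{main} places $\delta_d$ between $2^{-(1+o(1))d}$ and $2^{-(1/2-o(1))d}$, and (\ref{conditional}) suggests that the smaller value is correct. The join of long cycles at the end of Section 2 shows that bounded links alone cannot close this gap. However, that sphere contains joins of long paths, which have bounded size and far more than $2^d$ facets per vertex. We know of no example without some such subcomplex, which leads to the following conjecture.

\begin{conjecture}
For each $d$ there is a constant $B(d)$ such that every balanced triangulation of $S^d$ has a subcomplex with $N\leq B(d)$ facets and at most $2^{-(1-o(1))d}N$ vertices.
\end{conjecture}

\noindent By the deletion argument of Lemma \ref{deletion}, this would give $\delta_d=2^{-(1+o(1))d}$ regardless of the answer to Gromov's question.

In dimension three, the two cases in the proof of Lemma \ref{count} are different obstacles. The exponent $5/14$ comes from triangulations with nearly as many vertices as Lemma \ref{lbt} allows. These are highly structured, and a more careful count may well be possible for them. Triangulations with about $m^2$ facets contribute the exponent $1/3$, which comes from the factor $N^{N/6}$. By the lower bound of Chapuy and Perarnau, this factor cannot be reduced for colored $3$-manifolds in their sense. To go below $1/3$ by counting, one would presumably have to use that the triangulation is simplicial or that the manifold is a sphere.

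\end{document}
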